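# Pulled and pushed error fronts in a lattice of Bernoulli shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spreading of a localized error is studied in the deterministic lattice of diffusively coupled maps $f(x)=rx \bmod 1$. The upper front velocity is proved to be at least the linear velocity, for every pair of trajectories. In one region of parameters the two velocities are exactly equal, although finite perturbations of the single map grow faster than infinitesimal ones. In another region the front is strictly faster. Every sufficiently steep map displays both regimes as the coupling is varied.

&nbsp;

A front invading an unstable state is called pulled when its speed follows from the linearized equations, and pushed when it is faster [1]. Torcini, Grassberger and Politi [2] carried this distinction over to the difference between two chaotic trajectories of a coupled map lattice. They identified the linear velocity $v_L$ and introduced the mean growth rate $I(\Delta)$ of a perturbation of size $\Delta$ in the single map. They conjectured that the front velocity $v_F$ can exceed $v_L$ only if $I(\Delta)$ somewhere exceeds the Lyapunov exponent $\lambda_0$, and they gave a mean-field estimate of $v_F$.

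A transition between the two regimes had been seen numerically in Ref. [3]. Cencini and Torcini [4] later refined the criterion with finite-size Lyapunov exponents, and remarked that it is not sufficient. These results, reviewed in Refs. [1,5], rest on simulations and heuristic arguments. Rigorous work on piecewise expanding lattices has dealt with invariant measures and their phase transitions [6,7]. A recent theorem on spreading speeds without monotonicity concerns stochastic particle systems [8]. We know of no published proof of either $v_F=v_L$ or $v_F>v_L$ for the chaotic lattices of Ref. [2].

This Letter proves both for the generalized Bernoulli shift, with no added noise and no mean-field assumption. On the infinite chain the model reads

$$x_i^{n+1}=(Ax^n)_i \bmod 1,\qquad (Ax)_i=ax_{i-1}+bx_i+ax_{i+1},\tag{1}$$

with $a=r\varepsilon/2$, $b=r(1-\varepsilon)$, $r>1$ and $0<\varepsilon<1$. Infinitesimal perturbations evolve with $A$, so that [2]

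$$\lambda(\mu)=\log(b+2a\cosh\mu),\qquad v_L=\min_{\mu>0}\frac{\lambda(\mu)}{\mu}=\frac{\lambda(\mu_0)}{\mu_0}=\lambda'(\mu_0).\tag{2}$$

We assume $a<1$, which is the condition for $v_L$ to be below the maximal speed 1.

A second trajectory starts from $y^0=x^0+\Delta \bmod 1$. Here $\Delta$ is a fixed sequence with $\Delta_i=0$ for $i>0$ and $\|\Delta_0\|>0$, and $\|\cdot\|$ is the distance to the nearest integer. The difference $u=y-x\in(-1,1)$ obeys

$$u^n=Au^{n-1}-J^n,\tag{3}$$

where the $J_i^n$ are integers with $|J_i^n|\le r+1$. We say that a *jump* occurs where $J_i^n\neq0$.

Fix a threshold $0<\theta\le 1/(1+r)$, and let $R(n)$ be the rightmost site at which $|u|$ has reached $\theta$ by time $n$. By Eq. (3), a jump at $(i,n)$ has $i\le R(n)+1$. We write $v_F=\lim R(n)/n$. This agrees with the definition in Ref. [2] whenever the limit there exists and is positive.

Probabilities refer to independent uniform $x_i^0$, and $c,C,r_0$ denote positive absolute constants. The results are the following.

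**(A)** *For every initial condition, $\limsup R(n)/n\ge v_L$. If equality holds, the limit exists.*

**(B)** *Suppose that $r\ge2$, $\lceil r\rceil\le(1+c)r$, $r\varepsilon\le c$ and $v_L(1-v_L)\le c$. Then*

$$|u_i^n|\le Z\,e^{-\mu_0(i-v_Ln)}\quad\text{for all } i,n,\qquad \mathbb E Z^{4/5}\le2,$$

*and $v_F=v_L$ almost surely.*

**(C)** *Put $\delta=1-r\varepsilon/2$. Suppose that $r\ge r_0$, $r^{-1/16}\le\delta\le c/\log r$ and $\|\Delta_0\|\ge1/20$. Then, with probability at least $0.99$,*

$$\liminf R(n)/n\ \ge\ 1-C\delta^2\ \ge\ (1+v_L)/2\ >\ v_L.$$

Statement (B) applies at weak coupling to every integer $r\ge2$ and to every $r\ge 1/c$. It also applies at any fixed $r\varepsilon\le c$ once $r$ is large.

&nbsp;

We begin with (A). It needs a proof because the jumps have both signs and might cancel the linear growth. It is enough to show that the following are incompatible: $R(n)\le v_Ln+o(n)$ for all $n$, and $R(n)\le\tau v_Ln$ for infinitely many $n$, with $0<\tau<1$. Assume both, and define for complex $\mu$ with positive real part

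$$F_n(\mu)=e^{-n\lambda(\mu)}\sum_iu_i^ne^{\mu i}=F_0(\mu)-\sum_{m=1}^ne^{-m\lambda(\mu)}\sum_iJ_i^me^{\mu i}.\tag{4}$$

The function $\gamma(\mu)={\rm Re}[v_L\mu-\lambda(\mu)]$ is harmonic near $\mu_0$. It is $O(|\mu-\mu_0|^2)$ there, and it is negative for real $\mu\ne\mu_0$.

By the first assumption, $F_n$ converges to a function $F$ that is analytic in $e^\mu$ on a neighbourhood of $(e^{\mu_0},\infty]$. Its value at infinity is $\lim u_n^n/a^n$. On the line $i=n$ we have $u_n^n=au_{n-1}^{n-1}-J_n^n$, which never vanishes because $0<|au^{n-1}_{n-1}|<1$. Only finitely many jumps lie on that line. Hence $F(\infty)\neq0$, and there are real $\mu_1>\mu_0$, arbitrarily close to $\mu_0$, with $F(\mu_1)\ne0$.

Now let $n$ run along the exceptional sequence. Jumps at times $m\le n$ have $i\le v_L\min(m,\tau n)+o(n)$. On a small disc centred at $\mu_0$, Eq. (4) therefore gives

$$n^{-1}\log|F_n|\le\tau\max(\gamma,0)+o(1).\tag{5}$$

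Equation (3) also gives $\sum_i|u_i^n|e^{\mu_0i}\le e^{\mu_0v_Ln+o(n)}$. Use this for $i>v_Ln$, and $|u|\le1$ for the other sites. On the left half of the disc, ${\rm Re}\,\mu\le\mu_0$, we obtain

$$n^{-1}\log|F_n|\le\gamma+o(1).\tag{6}$$

The function $h_n=n^{-1}\log|F_n|-\tau\gamma$ is subharmonic. By (5) and (6), it is at most $o(1)$ on the left half-disc, and below a negative constant on a boundary arc around the leftmost point. Near $\mu_0$, the harmonic measure of that arc in the half-disc is at least a constant times $|{\rm Re}(\mu-\mu_0)|$.

Thus, with constants independent of $n$,

- $h_n\le-c'|{\rm Re}(\mu-\mu_0)|+o(1)$ just to the left of $\mu_0$;
- $h_n\le C'|\mu-\mu_0|^2+o(1)$ to the right of $\mu_0$, by (5).

Apply Poisson's inequality on the circle of radius $s$ about $\mu_0$, choosing $\mu_1-\mu_0<s/2$. The Poisson kernel lies between $1/3$ and $3$, so $h_n(\mu_1)\le3C's^2-c''s+o(1)$. This is negative for small $s$. But $h_n(\mu_1)\to-\tau\gamma(\mu_1)>0$, and the contradiction proves (A).

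&nbsp;

For (B) and (C) we need joint probabilities of many space-time events. We obtain them by comparing the trajectory with one built from independent digits. Put

$$q=\lceil r\rceil,\qquad\rho=\frac1{r(1-2\varepsilon)},\qquad\chi=q\rho-1,\qquad\kappa=\max(\rho,10\varepsilon).$$

In both statements $r\ge2$ and $\chi$ is as small as we wish, so that $\kappa\le0.6$. Each probability to be estimated involves finitely many sites and times. We may therefore work on a long ring, up to a late time $N$.

Let $\sigma^n=\lfloor Ax^n\rfloor$ for $n<N$, and let $\sigma^N,\sigma^{N+1},\dots$ be the base-$q$ digits of $x^N$. Then $x^n=A^{-1}(\sigma^n+x^{n+1})$, with $A$ replaced by $q$ for $n\ge N$. So the value $x_s$ at a point $s=(j,n)$ is a linear function of the digits at times $\ge n$.

Let $\mathbb P_0$ make all digits independent and uniform on $\{0,\dots,q-1\}$. The coding $x^0\mapsto(\sigma^0,\dots,\sigma^{N-1},x^N)$ is one-to-one and has constant Jacobian. The true law is therefore

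$$\mathbb P=\mathbb P_0(\,\cdot\mid x_s\in[0,1]\text{ for all }s).\tag{7}$$

Three properties of $A^{-1}$ will be used.

1. It divides constants by $r$ and has sup-norm at most $\rho$. By backward induction, $x_s\in[-3\chi,1+3\chi]$ for all choices of digits.
2. One has $\sum_i|A^{-t}(j,i)|\,\zeta^{|i-j|}\le(b-2a\zeta)^{-t}$ for $\zeta=1$ and for $\zeta=1/(10\varepsilon)$. So digits at least $d$ sites away can move $x_s$ by at most $4(10\varepsilon)^d$, and digits at least $d$ steps later by at most $3\rho^d$. Digits at sup-distance $\ge d$ can move it by at most $7\kappa^d$.
3. Its eigenvalues lie in $[1/r,\rho]$. Hence the coefficients $c_t$ of the *column* $\sigma_j^{n+t}$, $t\ge0$, in $x_s$ satisfy $c_0,\ c_{t+1}/c_t\in[1/q,(1+\chi)/q]$.

It follows that for every interval $\mathcal I$ of length at most 1,

$$\mathbb P_0(x_s\in\mathcal I\mid\text{digits outside the pivot})\le7|\mathcal I|^{0.97}.\tag{8}$$

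The *pivot* is an initial part of the column, with at most $C(1+\log(1/|\mathcal I|))$ digits. For $q\ge7^{34}$ it has at most $1+\log(1/|\mathcal I|)/\log q$ digits.

To prove (8), cut the column into words of $l$ digits, where $l$ is minimal with $Q=q^l\ge7^{34}$. Let $c_*\ge Q^{-p}$ be the last coefficient of the $p$-th word. Different values of that word give contributions at least $c_*/2$ apart. This is clear if $l=1$. For the finitely many other $q$ it holds at small $\chi$, by continuity.

The rest of the column contributes within an interval of length $2c_*$. Given the earlier words, at most $2|\mathcal I|Q^p+5$ values of the $p$-th word are therefore compatible with $x_s\in\mathcal I$. Take $t$ maximal with $Q^t|\mathcal I|\le1$, and use $t+1$ words as the pivot. The probability is at most $7^{t+1}|\mathcal I|\le7|\mathcal I|^{0.97}$.

The conditioning in (7) has a limited cost. For every finite set $D$ of digits and every $\Phi\ge0$,

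$$\mathbb E\,\Phi\le e^{\nu|D|}\sup\mathbb E_0(\Phi\mid\text{digits outside }D),\qquad\nu\le\chi^{1/3}.\tag{9}$$

The proof adapts the induction of the lopsided Lovász local lemma [9]. Let $x_s^{(d)}$ be $x_s$ with the digits at distance $\ge d$ set to zero. Let $B_{s,d}$ be the event that $d\ge1$ is the first index with ${\rm dist}(x_s^{(d)},[0,1])>7\kappa^d$. The union of these events over $d$ is $\{x_s\notin[0,1]\}$. Each digit enters at most $2d^2$ events of index $d$.

On $B_{s,d}$, the value $x_s$ lies in one of two intervals of length $\omega_d=\min(3\chi,14\kappa^{d-1})$. Set $\nu=\sum_d4d^2\omega_d^{1/2}$, which is at most $\chi^{1/3}$ for small $\chi$.

We prove (9) for $\mathbb P_0$ conditioned on avoiding a finite family of these events, by induction on the size of the family. For a smaller family, the induction hypothesis and (8) bound the conditional probability of $B_{s,d}$ by

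$$14\,\omega_d^{0.97}\,e^{C\nu(1+\log(1/\omega_d))}\le\omega_d^{1/2}.$$

Condition first on avoiding those members of the family that do not involve $D$. The mean of $\Phi$ is then at most the supremum in (9). Avoiding the remaining members, one at a time, has conditional probability at least $\prod_d(1-\omega_d^{1/2})^{2d^2|D|}\ge e^{-\nu|D|}$. This closes the induction, and (9) follows by exhausting all the events.

We shall use one consequence. Take points $s_l$ and numbers $h_l>0$, with pivots chosen for length $4h_l$. Suppose that the pivots are disjoint, and that those of $s_1,\dots,s_{l-1}$ can move $x_{s_l}$ by at most $h_l$. Then

$$\mathbb P(\|x_{s_l}\|\le h_l\text{ for all }l)\le\prod_lCh_l^{0.93}.\tag{10}$$

Indeed, omit the conditions with $4h_l>1$. In the $l$-th condition, set the earlier pivots to zero and double the tolerance. Integrate over the pivots in order using (8), and then apply (9).

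&nbsp;

We now turn to (B). A jump far ahead of the front is rare but gives a large gain. The front that it launches, however, suffers Bramson's logarithmic delay [10]. We compare the two effects through a fractional moment, as is done for pinning models [11].

Define the saturated evolution $g(\cdot,t+1)=\min(1,Ag(\cdot,t))$, starting from $g(j,0)=1$ for $j\le0$ and $g(j,0)=0$ otherwise. Since $a+b\ge1$, we have $g=1$ for $j\le0$ at all times. Also $g(j,t)\ge a^j\ge\varepsilon^j$ for $1\le j\le t$, and $g=0$ for $j>t$. Put $z(j,t)=\mu_0(j-v_Lt)$. By Eq. (2), $g\le e^{-z}$.

Let $s_0=(0,0)$, and let $s_1,s_2,\dots$ be the *record* jumps. A record is the rightmost jump at its time, and it lies strictly to the right of the origin and of all earlier jumps. The map $\min(1,A\,\cdot)$ is monotone and subadditive on nonnegative sequences. Induction on time therefore gives

$$|u_s|\le\sum_lg(s-s_l)\le e^{-z(s)}Z,\qquad Z=\sum_{l\ge0}e^{z(s_l)},\tag{11}$$

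where the first sum runs over records not later than $s$.

A jump at $s=(i,n)$ requires $\|x_s\|\le\min(1,|(Au^{n-1})_i|)$. The same induction bounds the right side by the sum in (11) over strictly earlier records. Thus, for $l\ge1$,

$$1\le\sum_{l'<l}\min\bigl(1,\ g(s_l-s_{l'})/\|x_{s_l}\|\bigr).$$

Iterate this inequality back to $s_0$. It bounds $Z^{4/5}\le\sum_le^{0.8z(s_l)}$ by a sum over all deterministic chains from the origin with increments $(j,t)$, $1\le j\le t$. Each link contributes $e^{0.8z(j,t)}\min(1,g(j,t)/\|x_s\|)$, where $s$ is its endpoint.

Write $\min(1,g/\|x_s\|)$ as the probability that $\|x_s\|\le g/V$, with an independent uniform $V\in(0,1)$ for each link. The columns of a chain are at distinct sites, and $(10\varepsilon)^j\le g(j,t)^{0.97}$ for small $\varepsilon$. So (10) applies with $h=7(g/V)^{0.97}$. Integrating over the variables $V$ gives

$$\mathbb EZ^{4/5}\le\sum_{p\ge0}(CS)^p,\qquad S=\sum_{1\le j\le t}g(j,t)^{0.9}e^{0.8z(j,t)}.\tag{12}$$

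It remains to show that $S$ is as small as we wish when $a$ and $\vartheta=\min(v_L,1-v_L)$ are small.

Let $X$ take the values $1,0,-1$ with probabilities proportional to $ae^{\mu_0},b,ae^{-\mu_0}$. Its mean is $v_L$. There are two cases.

- If $\vartheta=v_L$, the likely value of $X$ is 0, and $\mu_0\vartheta=\lambda(\mu_0)\ge\log2$. We set $m=j$.
- If $\vartheta=1-v_L$, the likely value is 1, and $\mu_0\vartheta=\log[\mathbb P(X=1)/a]$ lies in $[\log2,\log(1/a)]$. We set $m=t-j$.

In both cases the variance of $X$ and the probability of an unlikely value are of order $\vartheta$, and $\mu_0\to\infty$ as $\vartheta\to0$. Moreover $z=\pm\mu_0(m-\vartheta t)$, so at fixed $m$ the values of $z$ are at least $\log2$ apart.

The function $G=ge^z$ obeys $G(j,t)\le\min(e^z,\mathbb EG(j-X,t-1))$. Consider the centred walk $Y$ with steps $v_L-X$ and $Y_0=z/\mu_0$. Stopping it when it falls below $-H$ gives

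$$G(j,t)\le e^{-\mu_0H}+\mathbb P\bigl(\min_{t'\le t}Y_{t'}\ge-H,\ Y_t\le0\bigr).\tag{13}$$

Note that $Y_t$ is an integer.

The terms of $S$ with $m=0$ occur only in the second case. There $g=a^t$, and they sum to at most $\sum_{t\ge1}a^{t/10}$, which is small. For $m\ge1$, each term is at most $\min(e^{-0.1z},e^{0.8z})$. So the terms with $|z|>\mu_0m/2$ contribute at most $Ce^{-\mu_0m/20}$.

For the other terms, $\vartheta t$ is of order $m$. We use the standard splitting of the walk into thirds [10], fixing one of the at most $1+H$ endpoints. By optional stopping, the first third stays above $-H$ with probability at most $C(1+H+z_+)/\sqrt m$. The last third, read backwards, does so with probability at most $C(1+H)/\sqrt m$. By Fourier inversion, the middle third has any prescribed sum with probability at most $C/\sqrt m$.

With $H=2\log(m+1)$, Eq. (13) gives

$$G\le(1+z_+)\,\Omega_m,\qquad\Omega_m=Cm^{-3/2}\log^3(m+1).$$

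Since $g\le\min(1,Ge^{-z})$, summing the geometric series on either side of $z=\log\Omega_m$ bounds the contribution of this $m$ by $C\Omega_m^{0.8}$. This is summable in $m$, because $0.8\times3/2>1$.

Uniformly in the parameters, then, large $m$ and large $|z|$ contribute arbitrarily little. A bounded number of terms remain. For these take $H=\mu_0^{-1/2}$, so that $|Y_0|\le H$ and $Y_t=0$ in (13) once $\vartheta$ is small.

To stay above $-H$, the walk must make an unlikely step among its last $\lceil3H/\vartheta\rceil$ steps in the first case. In the second case it must do so among its first $\lceil3H/\vartheta\rceil$ steps. Hence $G\le e^{-\sqrt{\mu_0}}+C(H+\vartheta)\to0$.

Thus $CS\le1/2$ when $c$ is small. Equations (11) and (12) give the bound in (B), and (A) then gives $v_F=v_L$.

&nbsp;

The mechanism behind (C) is best seen on the *rays* $i=n-k$, $k\ge0$. Write $U_k(n)=u^n_{n-k}$. Ray $k$ receives the input $w_k=bU_{k-1}+aU_{k-2}$, where $U_k=0$ for $k<0$. Starting from $p_k(0)=\Delta_{-k}$, the dynamics can be written exactly as

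$$\beta_k(n)=\lfloor p_k(n)+x^n_{n-k}\rfloor,\qquad U_k=p_k-\beta_k,\qquad p_k(n+1)=p_k(n)+w_k(n)-\delta U_k(n).\tag{14}$$

Indeed, $p_k\equiv U_k$ modulo 1 by induction, and $x+u\in[0,1)$.

If $x$ is uniform, $U_k$ has zero mean. The damping term $-\delta U_k$ then acts as a noise, and a finite error lasts for a time $\delta^{-2}$ instead of $\delta^{-1}$. We must show that this long life passes from ray to ray despite possible cancellations.

Let $L=\lceil\ell/\delta^2\rceil$, with a small constant $\ell$ to be chosen. The *block* $(k,m)$ is ray $k$ during the window $W_m=[mL,(m+1)L)$. Put $\varphi_k(n)=\sum_{t<n}w_k(t)$ and ${\rm e}(t)=\exp(2\pi\sqrt{-1}\,t)$. We call the block *driven* if

$$\Bigl|L^{-1}\sum_{n\in W_m}{\rm e}(\varphi_k(n))\Bigr|\le\tfrac12,$$

and we declare $(0,0)$ driven. A driven block *fails* unless both $(k+1,m+1)$ and $(k+1,m+2)$ are driven.

Define $\hat p(n)=p_k(mL)+\varphi_k(n)-\varphi_k(mL)$. Since $1-\cos2\pi t\le\pi^2\|t\|$, every driven block satisfies

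$$L^{-1}\sum_{n\in W_m}\|\hat p(n)\|\ge1/20.\tag{15}$$

For $(0,0)$ this is the hypothesis on $\Delta_0$.

Consider first an idealized block. The rays before $k$, and ray $k$ before time $mL$, are fixed arbitrarily. During the three windows $W_m,W_{m+1},W_{m+2}$, the values of $x$ on ray $k$ are replaced in (14) by independent uniform variables. We claim that, for any $\eta>0$, the constants $\ell,c,r_0$ can be chosen so that

$$\mathbb P(\text{the idealized block fails})\le C\eta.\tag{16}$$

Assume that the block is driven, drop the index $k$, and count time from $mL$. Then $p=\hat p-\delta M$, where $\hat p$ is deterministic and $M(n)=\sum_{t<n}U(t)$ is a martingale with increments bounded by 1.

The conditional variance of an increment is $\|p\|(1-\|p\|)$, a Lipschitz function of $p$. Doob's inequality gives $\mathbb E\max_{n\le3L}|\delta M|\le C\sqrt\ell$. So, for $L\le n\le3L$, the total conditional variance of $M(n)/\sqrt L$ is within $O(\sqrt\ell)$, in mean, of a deterministic number. By (15), that number lies in $[1/40,3/4]$.

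We use the martingale central limit theorem [12]: a martingale whose increments tend uniformly to zero, and whose total conditional variance converges in probability to a constant, is asymptotically Gaussian. Choosing first $\ell$ and then $\delta$ small, we obtain, uniformly in the input,

$$\mathbb P(\|p(n)\|\le h)\le C\eta\quad\text{for }L\le n\le3L,\qquad h=\eta\sqrt\ell.\tag{17}$$

Next we show that this activity randomizes the input of the following ray. Equation (14) gives $p(n+1)=ap(n)+\delta\beta(n)+w(n)$. Together with $\delta M=\hat p-p$, it yields

$$\varphi_{k+1}(n)=\text{(deterministic)}-b\sum_{t<n}a^{n-1-t}\beta(t).\tag{18}$$

Choose a constant $K$ with $(1-h^2/8)^{K/2}\le\eta$. Let $T\le\delta^{-1}\log4r$ be the largest integer with $b\delta a^T\ge1/4$. For large $r$, we have $T\ge2K$ and $b\delta a^t\in[1/4,1/2]$ for $T-2K\le t\le T$.

Take $n\le n'-T$, with $n$ and $n'$ both in the second window or both in the third. Condition on the past before time $n'-T$, and divide the next $2K$ times into $K$ consecutive pairs. On this stretch, $p$ is within $2K\delta$ of the forecast $p^\circ$ obtained by omitting the term $\delta U$. Call a pair *good* if $\|p^\circ\|\ge h/2$ at both of its times. By (17) and Markov's inequality, at least $K/2$ pairs are good, except with probability $C\eta$.

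Now modify the process, keeping the same uniform variables. On the stretch, draw $\beta$ using $p^\circ$, so that the bits $\beta-\lfloor p^\circ\rfloor$ are independent. Afterwards, draw $\beta$ using the value of $p$ computed with the two bits of each pair replaced by their mean. That replacement changes $p$ by at most $K\delta^2a^t$ after $t$ further steps. So the original and modified sequences $\beta$ differ with probability at most $5K^2\delta$.

In the modified process, the later $\beta$ depend on the stretch only through the pair sums. Given those sums and the later $\beta$, the pairs are therefore independent. For a good pair, each of the outcomes $(1,0)$ and $(0,1)$ has probability at least $h^2/4$. By (18), exchanging them shifts $\varphi_{k+1}(n')$ by an amount of modulus between $1/4$ and $1/2$.

On average, each good pair thus multiplies the modulus of the conditional mean of ${\rm e}(\varphi_{k+1}(n'))$ by at most $1-h^2/8$. Since $\varphi_{k+1}(n)$ is fixed by the past,

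$$\bigl|\mathbb E\,{\rm e}(\varphi_{k+1}(n')-\varphi_{k+1}(n))\bigr|\le C\eta.$$

The mean square of the window average of ${\rm e}(\varphi_{k+1})$ is then at most $C\eta+2T/L$. We have $T/L\le\eta$ when $c$ is small, so Markov's inequality proves (16).

To return to the deterministic lattice, note that now $\chi\le6/r$, $\kappa\le20/r$ and $L\le r^{1/8}$. Call a point $s$ a *defect of range* $d\ge1$ if $\|y_s\|\le r^{-0.9d}$. A defect *threatens* a block if the three-window segment of that block comes within distance $d$ of $s$.

The trajectory $y$ has the same law as $x$. So (10) applies to prescribed defects whose boxes of radii $d_l$ are disjoint, since each pivot lies in its own box. It gives

$$\mathbb P(\text{all these defects occur})\le\prod_lr^{-d_l/2}.\tag{19}$$

Let $\mathcal B$ be a finite set of blocks with equal $m$ modulo 3. Let $D$ be the union of their three-window segments, which are disjoint. Define a surrogate process by replacing $x_s$ with $\xi_s$ in (14), as follows.

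- For $s\in D$, let $\xi_s=(\sigma_s+V_s)/q$, with auxiliary independent uniform $V_s$.
- For $s\notin D$, let $\xi_s$ be $x_s$ with the digits of $D$ set to zero.

By properties 2 and 3, $|\xi_s-x_s|\le r^{-0.9d}$ with $d=\max(1,{\rm dist}(s,D))$. Since $p+x\equiv y$ modulo 1, the surrogate coincides with the true process if no block of $\mathcal B$ is threatened.

Under $\mathbb P_0$, given the digits outside $D$, the $\xi_s$ on $D$ are independent and uniform, and all other $\xi_s$ are fixed. Reveal them ray by ray, and in time order on each ray, applying (16) to each block. Then use (9), with $\nu|D|\le3r^{1/8}\chi^{1/3}|\mathcal B|$. We obtain

$$\mathbb P(\text{all blocks of }\mathcal B\text{ fail and are unthreatened})\le(C\eta)^{|\mathcal B|}.\tag{20}$$

We finish with the contour argument of oriented percolation [13], allowing the contour to skip over defects. In the coordinates $(2k-m,\,m-k)$, the two successors of a block are its east and north neighbours. A defect of range $d$ threatens only blocks in the square of radius $8d$ about its own block. Disjoint squares correspond to disjoint boxes.

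Suppose that only finitely many blocks can be reached from the origin through driven blocks. Follow the outer boundary of this cluster counterclockwise, starting at the west edge of the origin. Each step has a block of the cluster on its left, and for a step going north or west that block fails.

For each threatened block so met, choose a defect that threatens it. By Vitali's covering lemma, some of their squares are disjoint and cover all these blocks when tripled. On meeting a block in a tripled square, skip to the end of the last step whose block lies in that square. Each selected defect is used at most once, and the remaining steps have unthreatened blocks.

Suppose that $N_1$ north or west steps remain, and that $N_2$ defects of total range $N_3$ are used. Because the contour is closed, at most $N_1+CN_3$ south or east steps remain. There are therefore at most $C^{N_1+N_3}L^{N_2}$ possibilities for the shortened contour together with its defects.

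At least $N_1/6$ distinct failing blocks on it share a value of $m$ modulo 3. By the geometric mean of (19) and (20), each possibility has probability at most $(C\eta)^{N_1/12}r^{-N_3/4}$. Since $L^{N_2}\le r^{N_3/8}$, the sum over $N_1+N_3\ge1$ is below $0.01$ for small $\eta$ and large $r$.

With probability at least $0.99$, then, there is an infinite path of driven blocks. Along it $m\ge k$, and $m$ increases by at most 2 per step. Each of its blocks contains a point with $|u|\ge\theta$, for otherwise $\|\hat p\|\le\theta(1+\delta L)<1/20$ throughout the window, contrary to (15). Hence $R(n)\ge n-n/L-O(L)$, and

$$\liminf R(n)/n\ge1-\delta^2/\ell.$$

Finally, taking $e^\mu=4r/\delta$ in Eq. (2) gives $\lambda(\mu)\le\mu-3\delta/4$. So $1-v_L\ge\delta/(3\log r)$. For $c\le\ell/6$ this is at least $2\delta^2/\ell$, which completes the proof of (C).

&nbsp;

To summarize, both mechanisms of error propagation proposed in Ref. [2] occur in its Bernoulli lattice, and they occur for one and the same local map when $r$ is large. No indicator of the single map, $I(\Delta)$ included, can therefore decide between them. In particular, $I(\Delta)>\lambda_0$ for small $\Delta$ throughout region (B), yet the front there is exactly pulled. A mean-field correction that raises the velocity whenever $I(\Delta)>\lambda_0$ cannot be exact. What matters in (B) is a fractional moment of the gains from jumps, and in (C) the long life of a finite error on a ray.

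The constants in our proofs are very conservative, and we have not located the boundary between the two regimes. Statement (C) bounds the velocity with high probability but does not establish that the limit exists. For the slopes near $r=1$ simulated in Refs. [2,4], only (A) applies. The conjectured necessity of $I(\Delta)>\lambda_0$ for general maps is not addressed here.

&nbsp;

[1] W. van Saarloos, Phys. Rep. **386**, 29 (2003), Sec. 3.22.

[2] A. Torcini, P. Grassberger and A. Politi, J. Phys. A **28**, 4533 (1995); chao-dyn/9504016.

[3] A. Politi and A. Torcini, Europhys. Lett. **28**, 545 (1994).

[4] M. Cencini and A. Torcini, Phys. Rev. E **63**, 056201 (2001).

[5] A. Politi and A. Torcini, *Stable chaos*, arXiv:0902.2545.

[6] G. Keller and C. Liverani, Commun. Math. Phys. **262**, 33 (2006).

[7] J.-B. Bardet and G. Keller, Nonlinearity **19**, 2193 (2006).

[8] M. Birkner, A. Callegaro and J. Černý, arXiv:2607.08914.

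[9] P. Erdős and J. Spencer, Discrete Appl. Math. **30**, 151 (1991); B. Haeupler, B. Saha and A. Srinivasan, J. ACM **58**, 28 (2011).

[10] M. Bramson, Commun. Pure Appl. Math. **31**, 531 (1978); L. Addario-Berry and B. Reed, Ann. Probab. **37**, 1044 (2009).

[11] B. Derrida, G. Giacomin, H. Lacoin and F. L. Toninelli, Commun. Math. Phys. **287**, 867 (2009).

[12] P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application* (Academic Press, 1980), Corollary 3.1.

[13] R. Durrett, Ann. Probab. **12**, 999 (1984).
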